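# Contact–Polarization Bounds for Repulsive Fermi Gases in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact $C$ of a one-dimensional (1D) spin-1/2 Fermi gas with polarization $P$ has been reported to obey $1-P\le C/C_0\le 1-P^2$, where $C_0$ is the contact of the balanced gas. We settle both inequalities for the repulsive ground state. From the Bethe ansatz equations we prove that the contact per minority atom increases strictly with $P$ at every coupling. This gives $1-P<C/C_0<\Lambda(1-P)$ with optimal constants, where $\Lambda$ is fixed by the polaron contact. It also gives a lower bound that becomes exact at weak coupling. In contrast, the bound $1-P^2$ is false. It conflicts with an exact sum rule, and weak repulsion violates it for every $0<P<1$. We further show that at no temperature can it hold for all couplings.

---

Tan's contact links the short-distance pair correlations of a Fermi gas to its energy, pressure and momentum tail [1,2]. Since only opposite spins interact, it depends strongly on the polarization. Uncorrelated collisions give $C\propto1-P^2$, while tightly bound pairs give $C\propto 1-P$. Work on the demagnetization of the unitary gas [3] suggested that these two laws are the extreme cases,

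$$1-P\le C/C_0\le 1-P^2, \tag{1}$$

with $C_0$ taken at $P=0$ and the same density, coupling and temperature.

In 1D the question can be put to an exactly solvable model [4]. He, Chen, Zhang and Guan [5] presented Eq. (1) as an exact property of this model for both signs of the interaction. Their evidence consists of expansions in limiting regimes and numerical curves at the couplings $\gamma=-10$ and $100$. Other information on the polarization dependence comes from the single-impurity solution [6], asymptotic expansions [7], fits to the ground-state energy [8], and the numerical study of the contact by Pâţu and Klümper [9]. To our knowledge, neither side of Eq. (1) has been proved or disproved at general coupling.

Here we prove a monotonicity law for the repulsive ground state that holds at every coupling. It implies the lower bound in Eq. (1), improves it, and supplies a valid upper bound. We then show that the upper bound in Eq. (1) fails. No numerical input is used.

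*The model.* With $\hbar=2m=k_B=1$, the Yang–Gaudin Hamiltonian is $\mathcal H=-\sum_i\partial_i^2+2c\sum_{i<j}\delta(x_i-x_j)$. Let $n=n_\uparrow+n_\downarrow$, $P=(n_\uparrow-n_\downarrow)/n\ge0$ and $\gamma=c/n$. In terms of the free energy density $f$, the contact density is [2]

$$C=\frac{c^2}{2}\frac{\partial f}{\partial c}\equiv c^2n_\uparrow n_\downarrow\,g .$$

The upper bound in Eq. (1) thus says that the local pair correlation $g$ is largest at $P=0$. Because $\mathcal H$ is linear in $c$, $f$ is concave in $c$, so $g$ is nonincreasing in $c$. At $T=0$, $g=g(\gamma,P)$.

For the repulsive ground state we choose the unit of length so that $c=2$. Let $A$ denote convolution with $a(x)=1/[\pi(1+x^2)]$. Let $\chi_y$ be the indicator of $[-y,y]$ and $\bar\chi_y=1-\chi_y$. The root densities obey [4]

$$\rho=\frac1{2\pi}+A\chi_B\sigma,\qquad \sigma=A\chi_Q\rho-A^2\chi_B\sigma . \tag{2}$$

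Here $n=\int_{-Q}^Q\rho$, $n_\downarrow=\int_{-B}^B\sigma$, and the energy density is $e=\int_{-Q}^Qk^2\rho$. The values $B=0$ and $B=\infty$ correspond to $P=1$ and $P=0$. We take this standard solution as our starting point, and write $e=n^3e_0(\gamma)$ for the balanced gas.

*Bounds at arbitrary repulsion.* Our main result is the following.

**At $T=0$ and any fixed $n$ and $c>0$, the contact per minority atom $C/n_\downarrow$ is strictly increasing in $P$.**

Consequently, for all $\gamma>0$ and $0<P<1$,

$$1-P<\frac{C}{C_0}<\Lambda(\gamma)(1-P),\qquad \Lambda(\gamma)=\frac{1-\frac{\gamma}{2\pi}\arctan\frac{2\pi}{\gamma}}{e_0'(\gamma)} . \tag{3}$$

The constants $1$ and $\Lambda$ are approached as $P\to0$ and $P\to1$, so neither can be improved. The proof also yields

$$\frac C{C_0}>\frac{1-P^2}{2-\theta\big(\pi(1+P)/\gamma\big)},\qquad \theta(y)=\frac2\pi\arctan y-\frac{\ln(1+y^2)}{\pi y}. \tag{4}$$

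The function $\theta$ rises from 0 to 1. As $\gamma\to0$, Eq. (4) therefore gains a factor $1+P$ over the lower bound in Eq. (1) and becomes exact. At strong coupling $e_0\simeq(\pi^2/3)(1-4\ln2/\gamma)$ [7], so $\Lambda\to1/\ln2$. There the upper bound in Eq. (3) is tighter than $1-P^2$ for $P>1/\ln2-1\approx0.44$.

We first show that $C/n_\downarrow$ decreases with $B$ at fixed $Q$. Concavity in $c$ then carries this over to fixed density.

*(1) The contact as a function of the Fermi points.* Define $W=A\bar\chi_QA$, $G=(1+W\chi_B)^{-1}$ and $\langle u_1,u_2\rangle=\int_{-B}^Bu_1u_2$. Since $W$ is positive semidefinite, $G$ exists and is symmetric in this scalar product. All functions are defined on the whole real line. Put

$$b_j=A(k^j\chi_Q),\quad b=b_0,\quad \psi=Gb,\quad \phi=Gb_1,\quad \xi=G1 .$$

Eliminating $\rho$ from Eq. (2) gives $\sigma=\psi/2\pi$ and

$$2\pi n=2Q+\langle b,\psi\rangle,\quad 2\pi n_\downarrow=\langle1,\psi\rangle,\quad 2\pi e=\tfrac23Q^3+\langle b_2,\psi\rangle .$$

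The pressure is $p=-\int_{-Q}^Q\epsilon\,dk/2\pi$, where $\epsilon$ is the dressed charge energy [10]. The dressed energies vanish at the Fermi points, so their derivatives obey Eq. (2) with $1/2\pi$ replaced by $2k$. Integration by parts gives $\pi p=\frac23Q^3+\langle b_1,\phi\rangle$. The Tan relation $p=2e-2C/c$ [2] then becomes

$$\pi C=\langle b_2,\psi\rangle-\langle b_1,\phi\rangle . \tag{5}$$

For real $v$, introduce

$$q_v=A[(k-v)^2\chi_Q]=h+b\,(v-w)^2,$$

where $w=b_1/b$ and $h=b_2-b_1^2/b>0$. Differentiating the resolvent gives $\partial_B\langle u_1,Gu_2\rangle=\sum_\pm Gu_1(\pm B)\,Gu_2(\pm B)$. We show in the next step that $\psi,\xi>0$. Hence, at fixed $Q$,

$$\pi\partial_Bn=\psi(B)^2,\qquad \pi\partial_Bn_\downarrow=\psi(B)\xi(B),\qquad \partial_BC=2\tau\,\partial_Bn_\downarrow, \tag{6}$$

with

$$\tau=\min_v Gq_v(B)/\xi(B).$$

The minimum lies at $v=\phi(B)/\psi(B)$. Thus $C/n_\downarrow$ decreases strictly with $B$ if

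$$C>2n_\downarrow\tau . \tag{7}$$

*(2) Positivity.* We use the inversion familiar from the Heisenberg and Hubbard chains [11]. The operator $S=A(1+A^2)^{-1}$ is convolution with $s(x)=1/[4\cosh(\pi x/2)]$, whose integral is $1/2$. For bounded $u$, the equation defining $F=GAu$ is equivalent to

$$F=Su+UF,\qquad U=S(\chi_QA\chi_B+A\bar\chi_B). \tag{8}$$

The operator $U$ has a nonnegative kernel and supremum norm at most $1/2$. So $GA=\sum_jU^jS$ has a positive kernel $R(\lambda,k)$. In particular, $\psi=GA\chi_Q$ and $\xi=GA1$ are positive.

The kernels $s$ and $a$ are even and decrease with $|x|$. They therefore preserve the class of odd functions that are nonnegative on the positive axis. Hence $\phi(\lambda)\ge0$ for $\lambda\ge0$.

The identity $G=1-GW\chi_B$ reads

$$Gu(\lambda)=u(\lambda)-\int_{-B}^Br(\lambda,\mu)u(\mu)\,d\mu,\qquad r(\lambda,\mu)=\int_{|k|>Q}R(\lambda,k)a(k-\mu)\,dk>0 . \tag{9}$$

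It gives $\psi<b$, together with a comparison rule:

$$u\ge u(B)\ \text{on }[-B,B]\quad\Longrightarrow\quad Gu(B)\le u(B)\,\xi(B). \tag{10}$$

We also need the shape of $h$. With $\ell=\lambda b-b_1$, direct integration gives $h=2Q/\pi-(b^2+\ell^2)/b$. The function $\mathcal L(z)=\ln[(z+Q)/(z-Q)]$ equals $\pi(\ell-ib)$ at $z=\lambda+i$. Moreover, $2Q/\mathcal L(z)-z$ is bounded and analytic in the upper half-plane. Poisson's formula for its imaginary part gives

$$h=\frac{2Q}\pi\frac{J}{1+J},\qquad J=A\omega,\qquad \omega(t)=\frac{2\pi Q\,\chi_Q(t)}{\pi^2+\ln^2\left|\frac{Q+t}{Q-t}\right|} . \tag{11}$$

Since $\omega$ is even and decreases with $|t|$, both $J$ and $h$ are even and decrease with $|\lambda|$.

*(3) The range $B\le Q$.* Define the even functions

$$V(k)=\min_v\int_{-B}^Ba(k-\lambda)\,b(\lambda)\,[v-w(\lambda)]^2d\lambda,\qquad \Theta=h-A\bar\chi_QV,$$

and let $v_k$ be the minimizer. Part A of the Supplemental Material shows that $\Theta$ decreases strictly on $[0,Q]$. We now place $\Theta(B)$ between $\tau$ and $C/2n_\downarrow$.

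First take $v=w(B)$, so that $y=b\,(v-w)^2$ vanishes at $B$. We have $A\chi_By\ge V$, so Eq. (9) gives $Gy(B)\le-GA\bar\chi_QV(B)$. Since $q_v=h+y$, Eq. (10) yields

$$\xi(B)\tau\le G\Theta(B)\le\xi(B)\Theta(B). \tag{12}$$

Next put $x=\phi/\psi$ and $\eta=A\chi_B\psi>0$, so that $A\bar\chi_Q\eta=b-\psi$. Using $b_1=\phi+W\chi_B\phi$, we rewrite Eq. (5) as

$$\pi C=\langle b_2,\psi\rangle-2\langle b_1,\phi\rangle+\langle\phi,\phi\rangle+\int_{|k|>Q}(A\chi_B\phi)^2dk .$$

Insert $\phi^2=\psi x^2(b-A\bar\chi_Q\eta)$ and $(A\chi_B\phi)^2\ge2\eta v_kA\chi_B\phi-\eta^2v_k^2$. This gives

$$\pi C\ge\int_{-B}^B\psi\Big[h+b(x-w)^2-\int_{|k|>Q}a(\lambda-k)\eta(k)(x-v_k)^2dk\Big]d\lambda .$$

By the Cauchy–Schwarz inequality,

$$(x-v_k)^2\le\frac{b}{b-\psi}(x-w)^2+\frac b\psi(w-v_k)^2 .$$

After the $k$ integration, the first term cancels $b(x-w)^2$. The second contributes $-\int_{|k|>Q}\eta V=-\langle\psi,A\bar\chi_QV\rangle$. Therefore

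$$\pi C\ge\langle\psi,\Theta\rangle>2\pi n_\downarrow\Theta(B).$$

Together with Eq. (12), this proves Eq. (7) for $0<B\le Q$.

*(4) The range $B\ge Q$.* Here we show that $\partial_B\tau\le0$. Take $v=\phi(B)/\psi(B)\ge0$ and set $E=G(q_v-\tau)$. Then

$$E(B)=0,\qquad E(-\lambda)=E(\lambda)+4v\phi(\lambda).$$

On $[-B,B]$ we have $q_{w(B)}\ge h\ge h(B)=q_{w(B)}(B)$, so Eq. (10) gives $\tau\le h(B)$. Hence $q_v-\tau\ge0$ on $[-B,B]$. By the symmetry of $G$,

$$A\chi_BE(k)=\int_{-B}^BR(\lambda,k)[q_v(\lambda)-\tau]\,d\lambda\ge0 .$$

Let $s_1=s*a$, which is even, decreases with $|x|$ and has integral $1/2$. Equation (8) with $u=(k-v)^2\chi_Q-\tau$ becomes

$$E(\lambda)=Y(\lambda)+\int_B^\infty[s_1(\lambda-\mu)+s_1(\lambda+\mu)]E(\mu)\,d\mu,$$

$$Y=S\chi_Q\big[(k-v)^2+A\chi_BE\big]-\frac\tau2+4v\int_B^\infty s_1(\lambda+\mu)\phi(\mu)\,d\mu .$$

Each term of $Y$ is nonincreasing for $\lambda\ge B\ge Q$. Differentiating, and integrating by parts with $E(B)=0$, we find

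$$E'(\lambda)=Y'(\lambda)+\int_B^\infty[s_1(\lambda-\mu)-s_1(\lambda+\mu)]E'(\mu)\,d\mu .$$

For $\lambda\ge B$ this kernel is nonnegative and has norm at most $1/2$. Since $E'$ is bounded, iteration gives $E'(B)\le0$.

Finally, differentiate the condition $E(B)=0$ with respect to $B$. The variation of $v$ drops out because $v$ is a minimizer. Using $\partial_BGu(\lambda)=-\sum_\pm r(\lambda,\pm B)Gu(\pm B)$, we obtain

$$\xi(B)\,\partial_B\tau=E'(B)-4v\,\phi(B)\,r(B,-B)\le0 .$$

By Eq. (6), $\partial_B(C-2n_\downarrow\tau)=-2n_\downarrow\partial_B\tau\ge0$. Equation (7) holds at $B=Q$, so it holds for all $B\ge Q$.

*(5) Return to fixed density.* Start from a state $(n,P)$ with $P<1$, and choose $0\le P'<P$. Increase $B$ at fixed $Q$ until the polarization reaches $P'$. For $P'=0$ this means $B\to\infty$. That limit can be taken termwise in the series for $GA$, with the integrals dominated by $\psi<b$ and $|\phi|\le Q\psi$.

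Along this path $C/n_\downarrow=2n(1+P)g$ decreases strictly, while the density rises to some $n'>n$ by Eq. (6). Since $g$ is nonincreasing in $\gamma$,

$$n(1+P)\,g(\gamma,P)>n'(1+P')\,g(2/n',P')\ge n'(1+P')\,g(\gamma,P') . \tag{13}$$

This proves the main result.

As $P\to1$ we have $B\to0$ and $Q\to\pi n$. Equation (5) then gives $C/n_\downarrow\to2b_2(0)=(4/\pi)(Q-\arctan Q)$, in agreement with McGuire's polaron energy [6]. With $g(\gamma,0)=2e_0'(\gamma)$, Eq. (3) follows.

To obtain Eq. (4), take $P'=0$ in Eq. (13), so that $C/C_0>(1-P)n'/n$. At $B=\infty$, Eq. (2) reduces to $(1-SA\chi_Q)\rho=1/2\pi$. As quadratic forms, $A^2/2\le SA\le1/2$, and direct integration gives $\int_{-Q}^QA^2\chi_Q=2Q\theta(Q)$. The Cauchy–Schwarz inequality therefore yields

$$2\pi n'\ge\frac{(2Q)^2}{\int_{-Q}^Q(1-SA)\chi_Q}\ge\frac{4Q}{2-\theta(Q)} .$$

In the initial state, $b<1$ implies $n\le Q/\pi+n_\downarrow$. Thus $Q\ge\pi n_\uparrow=\pi(1+P)/\gamma$, and Eq. (4) follows because $\theta$ is increasing.

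*Failure of the parabolic bound.* We now turn to the upper bound in Eq. (1), and restore a general $c$. One elementary fact will be used twice. Suppose that $\Psi(1)=\Psi'(0)=0$ and that $-\Psi''$ is strictly monotone on $(0,1)$. Then $\Psi(P)/(1-P^2)$ is strictly monotone in the same direction. Indeed, $-\Psi'(x)/x$ is the mean of $-\Psi''$ over $[0,x]$, and $2\Psi(P)/(1-P^2)$ is the mean of $-\Psi'(x)/x$ over $[P,1]$ with weight $x$.

*(1) A sum rule.* The ground-state energy density is $\pi^2(n_\uparrow^3+n_\downarrow^3)/3$ at $c=0$ and $\pi^2n^3/3$ at $c=\infty$. The difference is $\pi^2n\,n_\uparrow n_\downarrow$, so

$$\int_0^\infty g(\gamma,P)\,d\gamma=\frac{\pi^2}2\qquad\text{for every }P. \tag{14}$$

Any deficit of $C/C_0$ below $1-P^2$ must therefore be balanced by an excess at other couplings. Equation (3) shows that there is a deficit at strong coupling whenever $P>1/\ln2-1$. This disproves the upper bound in Eq. (1) without any weak-coupling expansion.

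*(2) Weak repulsion.* Ordinary second-order perturbation theory locates the excess. Write the second-order energy density as $-c^2n\,\varepsilon_2(P)$. Part B of the Supplemental Material gives

$$\varepsilon_2''(P)=\frac{\ln P}{\pi^2(1-P^2)},\qquad \varepsilon_2(0)=\frac1{12},\qquad\varepsilon_2'(0)=\varepsilon_2(1)=0 . \tag{15}$$

Concavity allows the expansion to be differentiated in $c$. Hence

$$\frac C{C_0}=(1-P^2)\big[1+\gamma\,\Delta(P)+o(\gamma)\big],\qquad \Delta(P)=\frac13-\frac{4\varepsilon_2(P)}{1-P^2}. \tag{16}$$

Since $-\varepsilon_2''$ is strictly decreasing, $\Delta$ increases strictly from $\Delta(0)=0$ to $\Delta(1)=1/12$. So for every $0<P<1$, all sufficiently small $\gamma>0$ give $C/C_0>1-P^2$. This regime lies far from the repulsive coupling $\gamma=100$ examined numerically in Ref. [5].

*(3) Positive temperature.* At any $T>0$, second-order perturbation theory gives $g=1-c\,\kappa(P)+o(c)$. Part C of the Supplemental Material shows that, for each $n$ and $T$, the equality $\kappa(P)=\kappa(0)$ holds for only finitely many $P\in[0,1]$. At every other polarization, $C/C_0>1-P^2$ for weak coupling of one of the two signs.

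At high temperature the sum rule shows that a violation occurs for repulsion. Let $f_1$ be the free energy density of ideal spinless fermions. At $c=\infty$ the spins are free, and $f=f_1(n)+T\sum_\sigma n_\sigma\ln(n_\sigma/n)$ [10]. With $\Phi(x)=f_1(x)-Tx\ln x$, Eq. (14) generalizes to

$$\int_0^\infty g\,dc=\frac{\Phi(n)-\Phi(n_\uparrow)-\Phi(n_\downarrow)}{2n_\uparrow n_\downarrow}. \tag{17}$$

The function $\Phi$ is analytic at zero, and $\Phi''''(0)=8B_4T\lambda_T^3$. Here $\lambda_T=\sqrt{4\pi/T}$, and

$$B_4=\frac38+\frac5{4\sqrt2}-\sqrt{\frac32}>0$$

is the fourth virial coefficient of the ideal spinless gas. So $\Phi''$ is strictly convex on $[0,n]$ when $n\lambda_T$ is small enough.

The numerator $\Psi(P)$ of Eq. (17) then has a strictly increasing $-\Psi''=n^2[\Phi''(n_\uparrow)+\Phi''(n_\downarrow)]/4$. The integral in Eq. (17) therefore increases strictly with $P$. For every $0<P<1$, the parabolic bound fails at some $c>0$.

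In summary, the contact per minority atom in the repulsive Yang–Gaudin ground state rises strictly from its balanced value to the polaron value, at every coupling. This proves and sharpens the lower bound of Ref. [5]. The upper bound $1-P^2$ is false, and Eq. (3) replaces it by the best bound proportional to $1-P$. Our proof of monotonicity is restricted to $T=0$ and $c>0$. The lower bound at positive temperature, and both bounds for attraction, remain open.

## Supplemental Material

*A. Monotonicity of $\Theta$.* Let $0<\lambda\le Q\le k$ and $\mathcal K=a(\lambda-k)+a(\lambda+k)$. Then

$$\Theta'(\lambda)=h'(\lambda)+\int_Q^\infty(-\partial_\lambda\mathcal K)\,V(k)\,dk .$$

To bound $h'$, note from Eq. (11) that $J$ is a positive superposition of the functions $A\chi_y$ with $0<y\le Q$. These satisfy $A\chi_y\le2y/\pi$ and

$$-(A\chi_y)'(\lambda)=\frac{4\lambda y/\pi}{(1+\lambda^2+y^2)^2-4\lambda^2y^2}\ge\frac{4\lambda y}{\pi(1+2Q^2)^2}.$$

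Hence $-J'/J\ge2\lambda/(1+2Q^2)^2$. Also $1+J\le1+J(0)=Q/\arctan Q$. It follows that

$$-\frac{h'}{h}=\frac{-J'}{J(1+J)}\ge\frac{2\lambda}{(1+2Q^2)^2}\,\frac{\arctan Q}{Q}.$$

To bound $V$, use $b(v-w)^2\le q_v$ and $a*a\le2a$:

$$V(k)\le\min_vAq_v(k)\le2h(k)\le2h(\lambda).$$

To bound the kernel, put $X=1+k^2+\lambda^2\le1+2k^2$. Since $\mathcal K\le2/\pi$,

$$-\partial_\lambda\mathcal K=\pi\lambda\,\mathcal K^2\Big[1-\frac{4k^2(1+k^2)}{X^2}\Big]\le\frac{4\lambda}{\pi(1+2Q^2)^2}.$$

The bracket is positive only if $k^2-\lambda^2<(\sqrt{1+k^2}-k)^2$. In that case $d=k-Q$ obeys $d<\sqrt{1+k^2}-k$. The right side is at most $\sqrt{1+d^2}-d$, and it is also at most $1/(2Q)$. So only $d<d_0=\min\{1/\sqrt3,\,1/(2Q)\}$ contributes positively to the integral. Combining the three bounds gives

$$\Theta'(\lambda)\le-\frac{2\lambda h(\lambda)}{(1+2Q^2)^2}\Big[\frac{\arctan Q}Q-\frac{4d_0}\pi\Big].$$

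For $Q\le1$ we have $(\arctan Q)/Q\ge\pi/4>4/(\pi\sqrt3)$. For $Q\ge1$ we have $\arctan Q\ge\pi/4>2/\pi$. In both cases $\Theta'(\lambda)<0$.

*B. Second order at $T=0$.* This is the standard two-bubble diagram, evaluated for the balanced gas in Ref. [12]. Let $k_{1,2}=\pi n_{\uparrow,\downarrow}$. A particle–hole pair with momentum transfer $2t$ and mean momentum $u$ has energy $4tu$. Summing over one pair of each spin gives the energy density $-c^2I/2\pi^3$, where

$$I=\int_0^\infty\frac{dt}t\int_{|k_1-t|}^{k_1+t}du\int_{|k_2-t|}^{k_2+t}\frac{du'}{u+u'} .$$

Put $\Sigma=k_1+k_2$ and $\delta=k_1-k_2>0$. Then $\partial_{k_1}\partial_{k_2}I=\int_0^\infty D(t)\,dt/t$, with

$$D=\frac1{\Sigma+2t}+\begin{cases}\dfrac1{\Sigma-2t}-\dfrac2\Sigma,&t<k_2,\\[2mm] \dfrac1{2t+\delta}-\dfrac1\delta-\dfrac1\Sigma,&k_2<t<k_1,\\[2mm] \dfrac1{2t+\delta}+\dfrac1{2t-\delta}+\dfrac1{2t-\Sigma},&t>k_1.\end{cases}$$

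The terms containing $\delta$ integrate to zero, and the others give $(2/\Sigma)\ln(\Sigma/\delta)$. Since $\partial_{n_\uparrow}\partial_{n_\downarrow}(n\varepsilon_2)=-(1-P^2)\varepsilon_2''/n$, this is the differential equation in Eq. (15).

The boundary values are $\varepsilon_2(1)=0$ and $\varepsilon_2(0)=1/12$ [12]. Together with $\int_0^1\ln x\,dx/(1+x)=-\pi^2/12$, they imply $\varepsilon_2'(0)=0$. As a check, Eq. (15) gives $\varepsilon_2'(1)=-1/8$. Thus $g\simeq1-\gamma/4$ as $P\to1$, which matches the polaron value in the numerator of $\Lambda$.

*C. Second order at $T>0$.* At fixed densities, the same diagram gives

$$\kappa=\frac{2}{n_\uparrow n_\downarrow}\int_0^{1/T}dt\int\frac{dq}{2\pi}\,\Pi_\uparrow\Pi_\downarrow,\qquad \Pi_\sigma(q,t)=\int\frac{dk}{2\pi}\,\nu_\sigma(k)[1-\nu_\sigma(k+q)]\,e^{-tq(q+2k)},$$

where $\nu_\sigma=z_\sigma/(e^{k^2/T}+z_\sigma)$. Clearly $\kappa(0)>0$.

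The integral is analytic in each fugacity away from $(-\infty,-1]$, because it is locally dominated by its convergent Boltzmann limit. It vanishes when either fugacity does. The map $z_\sigma\mapsto n_\sigma$ has a positive derivative and sends $(-1,\infty)$ onto the real line. So at fixed $n$ and $T$, $\kappa$ extends to a real-analytic function of all real $P$.

For $P>1$, $-\nu_\downarrow$ is a Bose distribution. Then $-\Pi_\downarrow$ is positive, convex in $t$, and takes equal values at $t=0$ and $t=1/T$. Hence

$$|\Pi_\downarrow(q,t)|\le|n_\downarrow|+\int\frac{dk}{2\pi}\nu_\downarrow(k)\nu_\downarrow(k+q).$$

The $t$ integral of $\Pi_\uparrow>0$ is the static Lindhard function

$$\mathcal X(q)=\int_0^\infty dk\,\frac{-\nu_\uparrow'(k)}{2\pi q}\ln\left|\frac{q+2k}{q-2k}\right| .$$

It obeys $\int\mathcal X\,dq/2\pi=\nu_\uparrow(0)/4\le1/4$. For large $n_\uparrow$, $-\nu_\uparrow'$ is a peak of width of order $T/n_\uparrow$ at $k\simeq\pi n_\uparrow$, so $\max\mathcal X=O(n_\uparrow^{-1}\ln n_\uparrow)$. Since $|n_\downarrow|<n_\uparrow$,

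$$|\kappa|\le\frac1{2n_\uparrow}+2\max\mathcal X\longrightarrow0\qquad(P\to\infty).$$

Thus $\kappa$ is not constant. By analyticity, it takes the value $\kappa(0)$ only finitely often on $[0,1]$.

## References

[1] S. Tan, Ann. Phys. **323**, 2952 (2008); **323**, 2971 (2008).

[2] M. Barth and W. Zwerger, Ann. Phys. **326**, 2544 (2011).

[3] A. B. Bardon *et al.*, Science **344**, 722 (2014).

[4] C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967); M. Gaudin, Phys. Lett. A **24**, 55 (1967).

[5] W.-B. He, Y.-Y. Chen, S. Zhang, and X.-W. Guan, Phys. Rev. A **94**, 031604(R) (2016); arXiv:1603.07207.

[6] J. B. McGuire, J. Math. Phys. **6**, 432 (1965).

[7] X.-W. Guan and Z.-Q. Ma, Phys. Rev. A **85**, 033632 (2012).

[8] S. H. Abedinpour, M. Polini, Gao Xianlong, and M. P. Tosi, Phys. Rev. A **75**, 015602 (2007).

[9] O. I. Pâţu and A. Klümper, Phys. Rev. A **93**, 033616 (2016); arXiv:1512.07485.

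[10] M. Takahashi, Prog. Theor. Phys. **46**, 1388 (1971); *Thermodynamics of One-Dimensional Solvable Models* (Cambridge University Press, 1999).

[11] R. B. Griffiths, Phys. Rev. **133**, A768 (1964); C. N. Yang and C. P. Yang, Phys. Rev. **150**, 327 (1966); E. H. Lieb and F. Y. Wu, Physica A **321**, 1 (2003).

[12] R. J. Magyar and K. Burke, Phys. Rev. A **70**, 032508 (2004).
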